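\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-autonomous splitting in the operator norm]{Optimal operator-norm estimates for the splitting of non-autonomous parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the error of the sequential splitting for non-autonomous parabolic problems in the operator norm. Both operators may depend on time, and neither has to be small relative to the other. In any Banach space, norm convergence at whatever speed forces the optimal rate. In Hilbert and $L^p$ spaces, $1<p<\infty$, contractivity on a sector implies norm convergence. We also remove the logarithm from an estimate of Ichinose and Tamura and answer a question of Neidhardt, Stephan and Zagrebnov. Examples show that the rates are sharp.
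\end{abstract}
\maketitle

\section{Introduction}

A splitting method treats an evolution equation governed by a sum of operators by solving the equations for the summands in turn, over short time steps. We study the simplest method of this kind for the problem
\begin{equation}\tag{NCP}
\dot u(t)=-\bigl(A(t)+B(t)\bigr)u(t),\qquad u(s)=x,\qquad 0\le s\le t\le T,
\end{equation}
in a complex Banach space $X$. Freezing the operators on each step leads to the formula
\begin{equation}\label{eq:formula}
W(t,s)=\lim_{n\to\infty}\prod_{k=0}^{n-1}\ee^{-\tau B(s+k\tau)}\ee^{-\tau A(s+k\tau)},\qquad \tau=\frac{t-s}{n},
\end{equation}
for the evolution family $W$ solving (NCP). B\'atkai, Csom\'os, Farkas and Nickel \cite[Theorem 2.2]{BCFN} established \eqref{eq:formula} in the strong operator topology, assuming well-posedness, stability and continuity; see also Vuillermot, Wreszinski and Zagrebnov \cite{VWZ}. For the heat equation with a smooth bounded potential and $H^2$ data, the error bound $O(1/n)$ is also proved in \cite{BCFN}.

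In the generality of \cite[Theorem 2.2]{BCFN}, norm convergence can fail (Example \ref{ex:fail}). We therefore restrict ourselves to parabolic problems, and ask when \eqref{eq:formula} holds in the operator norm and at which rate.

Let $\beta$ be the H\"older exponent of the sum $A(\cdot)+B(\cdot)$. In Section \ref{sec:product} we show, under natural domain conditions, that norm convergence always implies the bound $O(n^{-\beta}+n^{-1}\log n)$. In Section \ref{sec:convex} we prove norm convergence for semigroups that are contractive on a sector, on a class of spaces that includes Hilbert and reflexive $L^p$ spaces. Section \ref{sec:lip} gives the rate $O(1/n)$ when the two summands are separately Lipschitz in time. Section \ref{sec:sub} treats perturbations of a fixed operator under weaker regularity assumptions. The last two sections contain examples of sharpness and applications.

We use the following notation. Put $C(t)=A(t)+B(t)$ on $D(A(t))\cap D(B(t))$, and $\Sigma_\vartheta=\{z\ne0:|\arg z|<\vartheta\}$. Fix $\kappa\in[0,1]$; formula \eqref{eq:formula} is the case $\kappa=0$. Given $s<t$ and $n$, let
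\begin{gather*}
t_k=s+k\tau,\qquad r_k=\min\{t_k+\kappa\tau,t\},\qquad A_k=A(r_k),\quad B_k=B(r_k),\quad C_k=C(r_k),\\
F_k=\ee^{-\tau B_k}\ee^{-\tau A_k},\qquad G_k=\ee^{-\tau C_k},\qquad E_k=F_k-G_k,\\
P_{k,j}=F_{k-1}\cdots F_j,\qquad U_{k,j}=G_{k-1}\cdots G_j\qquad(0\le j\le k\le n),
\end{gather*}
with $P_{j,j}=U_{j,j}=I$. We are interested in
\[
\EE_n=\sup_{0\le s<t\le T}\|P_{n,0}-W(t,s)\|,
\]
and we shall often use the identities
\begin{equation}\label{eq:tele}
(P-U)_{k,j}:=P_{k,j}-U_{k,j}=\sum_{i=j}^{k-1}P_{k,i+1}E_iU_{i,j}=\sum_{i=j}^{k-1}U_{k,i+1}E_iP_{i,j}.
\end{equation}
If $Z$ is bounded and $H$ is densely defined, $\|ZH\|\le c$ refers to vectors in $D(H)$, and $ZH$ then also denotes the bounded extension. Constants $c$ do not depend on $s$, $t$, $n$ or the indices. The \emph{mirror image} of an argument is obtained by reversing the direction of time and the order of all products.

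\subsection*{Norm estimates for autonomous problems}
Ichinose, Tamura, Tamura and Zagrebnov \cite{ITTZ} proved the optimal bound $O(1/n)$ for non-negative self-adjoint $A$ and $B$ with self-adjoint sum. If $A$ is self-adjoint, $B$ is m-accretive, and $B$, $B^*$ have $A$-bounds less than one, Cachia, Neidhardt and Zagrebnov \cite{CNZ} obtained $O(n^{-1}\log n)$. In Banach spaces, Cachia and Zagrebnov \cite{CZ} obtained $O(n^{\alpha-1}\log n)$ for contraction semigroups if $\ee^{-tA}$ is analytic, $D(A^\alpha)\subset D(B)$ and $D(A^*)\subset D(B^*)$, where $0<\alpha<1$. For bounded $B$ their bound is $O(n^{-1}\log^2n)$. Recent accounts are \cite{NSZsurvey,Z}. The two-sided estimate of the local error in Lemma \ref{lem:cons} comes from this literature, see \cite{NZ,CZ}.

\subsection*{Norm estimates for non-autonomous problems}
The results known to us concern a constant operator $A$, with $B(t)A^{-\alpha}$ uniformly bounded for some $\alpha<1$. In the self-adjoint case, Ichinose and Tamura \cite{IT} proved $O(n^{-1}\log n)$ if $A^{-\alpha}B(\cdot)A^{-\alpha}$ is Lipschitz. Neidhardt, Stephan and Zagrebnov \cite{NSZhilbert} proved $O(n^{-\beta})$ if this map is H\"older with exponent $\beta\in(2\alpha-1,1)$, and suggested that the bound of \cite{IT} might not be optimal.

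In Banach spaces the same authors assume stability and uniform boundedness of $A^{-1}B(t)$. They obtain $O(n^{\alpha-\beta})$ if $A^{-1}B(\cdot)A^{-\alpha}$ is H\"older with exponent $\beta\in(\alpha,1)$ \cite{NSZbanach}, and $O(n^{\alpha-1})$ if $\alpha>1/2$ and $A^{-\alpha}B(\cdot)A^{-\alpha}$ is Lipschitz \cite{NSZlip}. In \cite[Section 3.4]{NSZsurvey} they ask whether these two rates can be improved to $O(n^{-1}\log n)$. We show that they can be improved to $O(n^{-\beta+\delta})$ and $O(n^{-1+\delta})$ for every $\delta>0$, and that $O(n^{-1}\log n)$ is false in both cases.

\section{A product formula in the operator norm}\label{sec:product}

\begin{assumption}\label{ass:par}
There are $M\ge1$, $\vartheta\in(\frac\pi2,\pi)$ and $0\le\mu<\beta\le1$ such that the following hold for all $s,t\in[0,T]$.
\begin{enumerate}[a)]
\item \textbf{(Generation)} The operators $-A(t)$ and $-B(t)$ generate $C_0$-semigroups bounded by $M$ on $[0,T]$. The operator $C(t)$ is densely defined, and
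\[
\|(\lambda+C(t))^{-1}\|\le M(1+|\lambda|)^{-1}\qquad(\lambda\in\Sigma_\vartheta\cup\{0\}).
\]
\item \textbf{(Domains)} For $H\in\{A,B\}$ we have $\|H(t)C(t)^{-1}\|+\|C(t)^{-1}H(t)\|\le M$.
\item \textbf{(Continuity)} With $J=C(t)^{-1}-C(s)^{-1}$ and $\lambda\in\Sigma_\vartheta$,
\[
\|C(t)(\lambda+C(t))^{-1}J\|+\|JC(t)(\lambda+C(t))^{-1}\|\le M|t-s|^\beta|\lambda|^{\mu-1}.
\]
\end{enumerate}
\end{assumption}

Condition b) is a uniform version of $D(C)\subset D(A)\cap D(B)$ and $D(C^*)\subset D(A^*)\cap D(B^*)$. Condition c) is the Acquistapace--Terreni condition for $C(\cdot)$ and its adjoint. It allows the domains to vary and imposes nothing on the summands separately. It holds with $\mu=0$ if $D(C(t))$ is constant and
\begin{equation}\label{eq:tanabe}
\|(C(t)-C(s))C(s)^{-1}\|+\|C(s)^{-1}(C(t)-C(s))\|\le c|t-s|^\beta .
\end{equation}
By \cite{AT,Acq}, conditions a) and c) yield a unique strongly continuous evolution family $W$ such that $W(\cdot,s)x$ is a classical solution of (NCP) on $(s,T]$, with
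\[
\|W(t,s)\|\le c,\qquad \|C(t)W(t,s)\|\le c(t-s)^{-1}.
\]

On the time scale $\tau$, regularity will be measured by the operators
\[
Q_k=\tau C_k(I+\tau C_k)^{-1},\qquad Q_k^{-1}=I+(\tau C_k)^{-1}.
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:par} hold, and suppose that $\EE_n\to0$. Then
\[
\EE_n\le c\Bigl(\frac1{n^\beta}+\frac{\log(n+1)}n\Bigr).
\]
In particular, $\EE_n=O(n^{-\beta})$ if $\beta<1$. Moreover,
\begin{equation}\label{eq:Psmooth}
\|P_{k,j}\|\le c,\qquad \|Q_kP_{k,j}\|+\|P_{k,j}Q_j\|\le\frac c{k-j+1}.
\end{equation}
\end{theorem}

We prepare the proof with three lemmas. The first concerns a single step.

\begin{lemma}\label{lem:cons}
Let $-A$, $-B$ and $-C=-(A+B)$ generate $C_0$-semigroups bounded by $M$ on $[0,\tau]$. Let $\Lambda$ be boundedly invertible, with $\|H\Lambda^{-1}\|,\|\Lambda^{-1}H\|\le M$ for $H=A,B,C$. Put $Q^{-1}=I+(\tau\Lambda)^{-1}$. Then
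\[
\|Q^{-1}(\ee^{-\tau B}\ee^{-\tau A}-\ee^{-\tau C})Q^{-1}\|\le c,
\]
where $c$ depends only on $M$.
\end{lemma}

\begin{proof}
Put $N_H=\ee^{-\tau H}-I=-H\int_0^\tau\ee^{-\sigma H}\dd\sigma$. Then $N_HQ^{-1}$ and $Q^{-1}N_H$ are bounded by $c$. The difference in question equals $N_BN_A+N_A+N_B-N_C$, so it remains to bound $\tau^{-2}\Lambda^{-1}(N_A+N_B-N_C)\Lambda^{-1}$. We have
\[
\Lambda^{-1}N_H\Lambda^{-1}=-\tau\Lambda^{-1}H\Lambda^{-1}+(\Lambda^{-1}H)\int_0^\tau(\tau-\sigma)\ee^{-\sigma H}\dd\sigma\,(H\Lambda^{-1}),
\]
and the terms of first order cancel.
\end{proof}

We record two elementary facts. First, let $J=C(r)^{-1}-C(r')^{-1}$ and $\rho>0$. Then
\begin{equation}\label{eq:interp}
\begin{aligned}
\|Z\|\le a,\ \ \|ZC(r)\|\le a/\rho\quad&\Longrightarrow\quad\|ZC(r)J\|\le ca\rho^{-\mu}|r-r'|^\beta,\\
\|Z\|\le a,\ \ \|C(r)Z\|\le a/\rho\quad&\Longrightarrow\quad\|JC(r)Z\|\le ca\rho^{-\mu}|r-r'|^\beta.
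\end{aligned}
\end{equation}
Indeed, write $ZC=(ZC+\lambda Z)C(\lambda+C)^{-1}$ with $\lambda=1/\rho$ and use c). The second line is the mirror image.

Second, let $\chi(z)=(1-\ee^{-z})^{-1}-z^{-1}$. On each sector of angle less than $\pi/2$, the function $\chi(z)-1+\frac1{2(1+z)}$ is $O(\min\{|z|,|z|^{-1}\})$. The Dunford calculus therefore gives
\begin{equation}\label{eq:chi}
(I-G_k)^{-1}=(\tau C_k)^{-1}+\chi(\tau C_k),\qquad\|\chi(\tau C_k)\|\le c.
\end{equation}
In particular, $Q_k(I-G_k)^{-1}$ and its inverse are uniformly bounded.

The next lemma is a discrete version of the classical freezing argument for parabolic equations, cf.\ \cite{Tanabe,AT}. Put $\nu=\beta-\mu>0$.

\begin{lemma}\label{lem:smooth}
Under Assumption \ref{ass:par}, the operators $Q_kQ_j^{-1}$ and $Q_j^{-1}Q_k$ are uniformly bounded for $|k-j|\le1$. For $j\le k$,
\begin{gather}
\|U_{k,j}\|+\|Q_kU_{k,j}Q_j^{-1}\|+\|Q_k^{-1}U_{k,j}Q_j\|\le c,\label{eq:U1}\\
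\|Q_kU_{k,j}\|+\|U_{k,j}Q_j\|\le c(k-j+1)^{-1},\label{eq:U2}\\
\|U_{k,j}-G_j^{k-j}\|+\|U_{k,j}-G_k^{k-j}\|\le c((k-j)\tau)^\nu.\label{eq:U3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\delta_{kj}=(|k-j|\tau)^\beta$. By c), the difference
\begin{equation}\label{eq:res}
(\lambda+C_k)^{-1}-(\lambda+C_j)^{-1}=C_j(\lambda+C_j)^{-1}(C_k^{-1}-C_j^{-1})C_k(\lambda+C_k)^{-1}
\end{equation}
has norm at most $c\delta_{kj}|\lambda|^{\mu-1}$. Hence $\|\chi(\tau C_k)-\chi(\tau C_j)\|\le c\delta_{kj}\tau^{-\mu}$. By \eqref{eq:chi},
\[
G_k-G_j=(I-G_j)\bigl[\tau^{-1}(C_k^{-1}-C_j^{-1})+\chi(\tau C_k)-\chi(\tau C_j)\bigr](I-G_k).
\]
Recall that $\|Q_jG_j^l\|\le c/(l+1)$, and apply \eqref{eq:interp} with $Z=\tau^{-1}\int_0^\tau\ee^{-(l\tau+\sigma)C_j}\dd\sigma$ and $\rho=(l+1)\tau$. This gives the first of the inequalities
\begin{equation}\label{eq:key}
\begin{aligned}
\|G_j^l(G_k-G_j)Q_k^{-1}\|&\le c\delta_{kj}((l+1)\tau)^{-\mu},\\
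\|Q_jG_j^l(G_k-G_j)Q_k^{-1}\|&\le c\delta_{kj}((l+1)\tau)^{-\mu}(l+1)^{-1}.
\end{aligned}
\end{equation}
The second follows by dividing the power $G_j^l$ into halves. Similarly, \eqref{eq:interp} with $Z=G_k^l(I+\tau C_k)^{-1}$ gives
\[
\|Q_kG_k^lQ_j^{-1}\|\le c+c\delta_{kj}((l+1)\tau)^{-\mu}.
\]
This is bounded for $l=|k-j|$, and also for $l=0$ and $|k-j|\le1$.

Now take $j=0$, to simplify the notation, and put $a_k=(k+1)\|Q_kU_{k,0}\|$. From
\[
U_{k,0}-G_0^k=\sum_{i<k}G_0^{k-i-1}(G_i-G_0)U_{i,0}
\]
and \eqref{eq:key} we get
\begin{equation}\label{eq:freeze0}
\|U_{k,0}-G_0^k\|\le c\tau^\nu\sum_{i<k}(k-i)^{-\mu}(i+1)^{\beta-1}a_i\le c(k\tau)^\nu\max_{i<k}a_i.
\end{equation}
On the other hand, for $h\le k$,
\[
Q_kU_{k,0}=Q_kG_k^{k-h}U_{h,0}+\sum_{h\le i<k}\bigl[Q_kG_k^{k-i-1}(G_i-G_k)Q_i^{-1}\bigr]Q_iU_{i,0},
\]
and the bracket has norm at most $c\tau^\nu(k-i)^{\nu-1}$. The choice $h=\lfloor k/2\rfloor$, together with \eqref{eq:freeze0}, yields
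\[
a_k\le c+c(k\tau)^\nu\max_{i<k}a_i.
\]
The choice $h=0$ yields the same inequality for $\|Q_kU_{k,0}Q_0^{-1}\|$ in place of $a_k$. Thus there is $T_0>0$ such that both quantities, and $\|U_{k,0}\|$, are bounded as long as $k\tau\le T_0$.

If $\tau\le T_0/2$, a longer interval can be cut into a bounded number of pieces of length at most $T_0$, the first of length at least $T_0/2$. Multiplying the estimates extends them to all $k$. If $\tau>T_0/2$, then $n$ and $\|Q_k^{-1}\|$ are bounded, and the estimates are trivial. The first half of \eqref{eq:U3} now follows from \eqref{eq:freeze0}. The remaining assertions are the mirror images of those proved.
\end{proof}

Combining Lemma \ref{lem:cons}, for $\Lambda=C_k$, with the first assertion of Lemma \ref{lem:smooth}, we can write
\begin{equation}\label{eq:K}
E_k=Q_{k+1}K_kQ_k,\qquad\|K_k\|\le c.
\end{equation}

\begin{lemma}\label{lem:freeze}
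Under Assumption \ref{ass:par}, $\|U_{n,0}-W(t,s)\|\le cn^{-\beta}$.
\end{lemma}

\begin{proof}
Put $J(r)=C_k^{-1}-C(r)^{-1}$ on $(t_k,t_{k+1})$. Differentiating $\ee^{-(t_{k+1}-r)C_k}W(r,s)$ gives
\[
U_{n,0}-W(t,s)=\sum_{k<n}U_{n,k+1}\int_{t_k}^{t_{k+1}}C_k\ee^{-(t_{k+1}-r)C_k}J(r)C(r)W(r,s)\dd r.
\]
Suppose that $\|Z\|\le c$ and $\|ZC_k\|\le c/(t'-r)$ for some $t'>r$. Use the first line of \eqref{eq:interp} if $r$ is closer to $t'$ than to $s$, and the second line otherwise. This gives
\begin{equation}\label{eq:both}
\|ZC_kJ(r)C(r)W(r,s)\|\le\frac{c\tau^\beta}{t'-s}\bigl((t'-r)^{-\mu}+(r-s)^{-\mu}\bigr).
\end{equation}
Now decompose $U_{n,k+1}=U_{n,k+1}(I+\tau C_k)^{-1}+U_{n,k+1}Q_k$, and recall that $\|U_{n,k+1}Q_k\|\le c/(n-k)$.

For the first summand, \eqref{eq:both} applies with $Z=U_{n,k+1}(I+\tau C_k)^{-1}\ee^{-(t_{k+1}-r)C_k}$ and $t'=t$. Its total contribution is at most $c\tau^\beta(t-s)^{-\mu}\le cn^{-\beta}$. For the second summand take $Z=\ee^{-(t_{k+1}-r)C_k}$ and $t'=t_{k+1}$. Its contribution is at most
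\[
c\tau^\nu\sum_{k<n}\frac1{(n-k)(k+1)}\le cn^{-\beta}n^{\mu-1}\log(n+1)\le cn^{-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We group the steps into blocks of a fixed length $m$. On the time scale $m\tau$, the factorization \eqref{eq:K} will turn out to hold with a \emph{small} middle factor.

Let $\varepsilon_l$ be the supremum of $\|(P-U)_{j+l,j}\|$ over all grids and all $j$. By Lemma \ref{lem:freeze}, $\varepsilon_l\le\EE_l+cl^{-\beta}\to0$. In particular $\|P_{k,j}\|\le c$. Put
\[
\phi_l=\varepsilon_l+\frac1{l+1},\qquad\Phi_m=\sum_{l=0}^m\phi_l=o(m).
\]
By \eqref{eq:U2}, $\|Q_kP_{k,j}\|+\|P_{k,j}Q_j\|\le c\phi_{k-j}$. Let $0\le k-j\le m$. Inserting \eqref{eq:K} and \eqref{eq:U1} into the two sums in \eqref{eq:tele}, we find
\[
\|(P-U)_{k,j}Q_j^{-1}\|+\|Q_k^{-1}(P-U)_{k,j}\|\le c\Phi_m.
\]
Consequently $\|Q_kP_{k,j}Q_j^{-1}\|\le c\Phi_m$, and the second sum in \eqref{eq:tele} gives
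\[
\|Q_k^{-1}(P-U)_{k,j}Q_j^{-1}\|\le cm\Phi_m.
\]
Define $R_k=m\tau C_k(I+m\tau C_k)^{-1}$. Since $R_k^{-1}=(1-\frac1m)I+\frac1mQ_k^{-1}$, we conclude that
\begin{equation}\label{eq:small}
\|R_{j+m}^{-1}(P-U)_{j+m,j}R_j^{-1}\|\le\eta_m:=\varepsilon_m+c\Phi_m/m\longrightarrow0.
\end{equation}

We have $\|R_k\|\le c$ and $\|R_kQ_k^{-1}\|\le cm$. If $k-j=im$, then \eqref{eq:U1} and \eqref{eq:U2} show that $R_kU_{k,j}$ and $U_{k,j}R_j$ have norm at most $c/(i+1)$. Cutting the product in the middle gives
\[
\|R_kU_{k,j}R_j\|\le c(i+1)^{-2}.
\]
These constants do not depend on $m$. Fix $j$ and put $b_N=\|R_{j+Nm}P_{j+Nm,j}\|$. The second formula in \eqref{eq:tele}, applied to blocks, and \eqref{eq:small} give
\[
b_N\le\frac{c_0}{N+1}+c_0\eta_m\sum_{i<N}\frac{b_i}{(N-i)^2}.
\]
There is an absolute constant $c_1$ with $\sum_{i<N}(N-i)^{-2}(i+1)^{-1}\le c_1/(N+1)$. We fix $m$ so large that $2c_0c_1\eta_m\le1$. Induction then yields $b_N\le2c_0/(N+1)$.

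For general $j\le k$, separate the first $(k-j)\bmod m$ factors of $P_{k,j}$ and use $\|Q_kR_k^{-1}\|\le c$. This gives $\|Q_kP_{k,j}\|\le c/(k-j+1)$, and the mirror image completes the proof of \eqref{eq:Psmooth}. Finally,
\begin{equation}\label{eq:log}
\|(P-U)_{n,0}\|\le\sum_{k<n}\frac c{(n-k)(k+1)}\le c\,\frac{\log(n+1)}n,
\end{equation}
and Lemma \ref{lem:freeze} finishes the proof.
\end{proof}

\section{Contractive splittings}\label{sec:convex}

We next give conditions under which $\EE_n\to0$.

\begin{assumption}\label{ass:convex}
Suppose that
\begin{enumerate}[a)]
\item \textbf{(Geometry)} there is $q\in[2,\infty)$ such that
\[
\|x-y\|^q\le c\bigl(1-\tfrac12\|x+y\|\bigr)\qquad(\|x\|,\|y\|\le1)
\]
holds both in $X$ and in $X^*$;
\item \textbf{(Contractivity)} the semigroups $\ee^{-zA(t)}$ are analytic and contractive on a sector $\Sigma_\varphi$ independent of $t$, and either
\begin{enumerate}[(i)]
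\item the same is true of $\ee^{-zB(t)}$, or
\item $\ee^{-\sigma B(t)}$ is contractive for $\sigma\ge0$, and $A(t)$ is invertible with
\[
\|B(t)A(t)^{-1}\|+\|A(t)^{-1}B(t)\|\le M.
\]
\end{enumerate}
\end{enumerate}
\end{assumption}

Condition a) holds in Hilbert spaces with $q=2$, and in $L^p$, $1<p<\infty$, with $q=\max\{p,p'\}$. Contractivity on a sector holds for m-sectorial operators in Hilbert spaces, and for symmetric sub-Markovian semigroups on $L^p$ \cite{Stein}.

\begin{theorem}\label{thm:convex}
Under Assumptions \ref{ass:par} and \ref{ass:convex} we have $\EE_n\to0$, so the conclusions of Theorem \ref{thm:main} hold. In case \textup{(i)} we even have
\begin{equation}\label{eq:sqrtlog}
\EE_n\le c\Bigl(\frac1{n^\beta}+\frac{\log^{1-1/q}(n+1)}n\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} We start with an inequality of the type used for products of projections, cf.\ \cite{BL}. Put $\omega_H(x)=\sup_{0\le\sigma\le\tau}\|x-\ee^{-\sigma H}x\|$. If $\ee^{-zH}$ is analytic and contractive on $\Sigma_\varphi$, then
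\begin{equation}\label{eq:drop}
\omega_H(x)^q\le c\bigl(\|x\|-\|\ee^{-\tau H}x\|\bigr)\qquad(\|x\|\le1),
\end{equation}
with $c$ independent of $\tau>0$. To see this, we may assume $\|x\|=1$. Let $x^*$ be a norming functional for $\ee^{-\tau H}x$. The function $g(z)=1-\operatorname{Re}\langle\ee^{-zH}x,x^*\rangle$ is harmonic and non-negative on $\Sigma_\varphi$. By Harnack's inequality, $g(\tau+\sigma)\le cg(\tau)$ for $0\le\sigma\le\tau$. Hence
\[
\tfrac12\|x+\ee^{-\sigma H}x\|\ge\tfrac12\|\ee^{-\tau H}(x+\ee^{-\sigma H}x)\|\ge1-cg(\tau).
\]
Since $g(\tau)=1-\|\ee^{-\tau H}x\|$, condition a) gives \eqref{eq:drop}.

\emph{Step 2.} We omit the index $k$ for a moment. The average $x_H=\tau^{-1}\int_0^\tau\ee^{-\sigma H}x\dd\sigma$ satisfies
\begin{equation}\label{eq:avg}
\|x-x_H\|\le\omega_H(x),\qquad\|\tau Hx_H\|\le\omega_H(x).
\end{equation}
We have $Q=Y_A+Y_B$, where $Y_H=Q(C^{-1}H)$ is uniformly bounded and equals $(I+\tau C)^{-1}\tau H$ on $D(H)$. Thus $\|Qx\|\le c(\omega_A(x)+\omega_B(x))$. In case (ii) we have $\|Cx_A\|\le c\|Ax_A\|$, and so $\|Qx\|\le c\omega_A(x)$.

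Let $\|x\|\le1$, $u_k=P_{k,0}x$ and $w=\ee^{-\tau A_k}u_k$. Note that $\omega_{B_k}(u_k)\le\omega_{B_k}(w)+2\omega_{A_k}(u_k)$. In both cases, \eqref{eq:drop} therefore gives
\[
\|Q_ku_k\|^q\le c(\|u_k\|-\|u_{k+1}\|).
\]
The space $X$ is reflexive, and the hypotheses pass to the adjoints. For $\|y\|\le1$, $v_k=P_{n,k}^*y$ and $w=\ee^{-\tau B_k^*}v_{k+1}$, we get in the same way
\[
\|Q_k^*w\|^q+\|v_k-w\|^q\le c(\|v_{k+1}\|-\|v_k\|).
\]
Summation yields
\begin{equation}\label{eq:energy}
\sum_{k=0}^n\|Q_ku_k\|^q\le c,\qquad\sum_{k=0}^n\|Q_k^*v_k\|^q\le c.
\end{equation}

\emph{Step 3.} Choose $j\le n/2$ with $\eta:=\|Q_ju_j\|\le cn^{-1/q}$, and write
\[
(P-U)_{n,0}x=\sum_{k<j}U_{n,k+1}E_ku_k+\sum_{j\le k<n}P_{n,k+1}E_kU_{k,j}u_j.
\]
By \eqref{eq:K} and \eqref{eq:U2}, the first sum has norm at most $cn^{-1}\sum_k\|Q_ku_k\|\le cn^{-1/q}$. By Lemma \ref{lem:smooth},
\[
\|Q_kU_{k,j}u_j\|\le c\min\{\eta,(k-j+1)^{-1}\}.
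\]
Pair the second sum with $y$ and use \eqref{eq:energy} and H\"older's inequality. Its norm is then seen to be at most
\[
c\Bigl(\sum_{l\ge1}\min\{\eta,1/l\}^{q'}\Bigr)^{1/q'}\le c\eta^{1/q}.
\]
Thus $\|(P-U)_{n,0}\|\le cn^{-1/q^2}$, and $\EE_n\to0$ by Lemma \ref{lem:freeze}.

\emph{Step 4.} Assume (i). By Trotter's formula and Vitali's theorem, $\ee^{-zC(t)}$ is contractive on $\Sigma_\varphi$. Let $\|x\|\le1$ and $x_k=U_{k,0}x$. For $h=2^i\le n/2$ put
\[
\omega_i=\sup_{0\le\sigma\le h\tau}\|x_h-\ee^{-\sigma C_h}x_h\|.
\]
By \eqref{eq:drop}, with $h\tau$ in place of $\tau$, and by \eqref{eq:U3},
\[
\omega_i^q\le c\bigl(\|x_h\|-\|x_{2h}\|+(h\tau)^\nu\bigr).
\]
Hence $\sum_i\omega_i^q\le c$. By \eqref{eq:avg}, $x_h=x'+x''$ with $\|x'\|\le\omega_i$ and $\|Q_hx''\|\le c\omega_i/h$. Lemma \ref{lem:smooth} then gives $\|Q_kx_k\|\le c\omega_i/h$ for $2h\le k<4h$. Therefore
\begin{equation}\label{eq:square}
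\sum_{k=0}^n\|Q_kU_{k,0}x\|\le c+c\sum_i\omega_i\le c\log^{1-1/q}(n+1).
\end{equation}
Now let $h=\lfloor n/2\rfloor$. We have
\[
(P-U)_{n,0}=\sum_{k<h}P_{n,k+1}E_kU_{k,0}+\sum_{h\le k<n}U_{n,k+1}E_kP_{k,0}-(P-U)_{n,h}(P-U)_{h,0}.
\]
By \eqref{eq:Psmooth} and \eqref{eq:square}, the first sum has norm at most $cn^{-1}\log^{1-1/q}(n+1)$. The same argument in $X^*$ bounds the second sum. The last term is $O(n^{-2}\log^2n)$ by \eqref{eq:log}. Lemma \ref{lem:freeze} now gives \eqref{eq:sqrtlog}.
\end{proof}

\section{First order convergence}\label{sec:lip}

If only the sum is Lipschitz in time, the logarithms above cannot be removed (Example \ref{ex:log}). They disappear when the summands are Lipschitz as well.

\begin{assumption}\label{ass:lip}
The domain of $C(t)$ is constant, and for $H\in\{A,B\}$ and all $r,s,t,\sigma\in[0,T]$,
\begin{gather*}
\|(H(t)-H(s))C(r)^{-1}\|+\|C(r)^{-1}(H(t)-H(s))\|\le M|t-s|,\\
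\|\ee^{-\sigma H(t)}-\ee^{-\sigma H(s)}\|\le M|t-s|.
\end{gather*}
\end{assumption}

This is trivially satisfied in the autonomous case. By Cauchy's formula, the second line holds if the $-H(t)$ generate analytic semigroups with uniform bounds, have a constant domain, and satisfy $\|(H(t)-H(s))(I+H(s))^{-1}\|\le c|t-s|$. Assumption \ref{ass:lip} implies \eqref{eq:tanabe} with $\beta=1$.

\begin{theorem}\label{thm:lip}
Let Assumptions \ref{ass:par} and \ref{ass:lip} hold. If $\EE_n\to0$, then $\EE_n\le c/n$.
\end{theorem}

\begin{proof}
We use a comparison modelled on the Ritz projection of finite element theory \cite{Thomee}. It suffices to consider large $n$, so that $\tau\le T/n$ is small.

Let $\Lambda=C(0)$ and $Q=\tau\Lambda(I+\tau\Lambda)^{-1}$. The operators $C(r)C(r')^{-1}$ and $C(r')^{-1}C(r)$ are uniformly bounded, so we may replace every $Q_k$ by $Q$ in the estimates of Section \ref{sec:product}. By \eqref{eq:res} and Cauchy's formula, $\ee^{-\sigma C(t)}$ is Lipschitz in $t$, uniformly in $\sigma$. The formulas in the proof of Lemma \ref{lem:cons} now show that
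\[
K_k:=Q^{-1}E_kQ^{-1},\quad Q^{-1}(I-F_k),\quad(I-F_k)Q^{-1},\quad Q^{-1}(I-G_k),\quad(I-G_k)Q^{-1}
\]
are uniformly bounded, and change by at most $c\tau$ when $k$ is increased by one.

\emph{Step 1.} We claim that $I-F_k$ is invertible, with
\begin{equation}\label{eq:inv}
\|Q(I-F_k)^{-1}\|+\|(I-F_k)^{-1}Q\|\le c.
\end{equation}
Fix $m$, and compare $F_k^m$ with a product $P_{j+m,j}$ containing $F_k$. By \eqref{eq:Psmooth},
\[
\|QF_k^m\|+\|F_k^mQ\|\le c/m+c_m\tau.
\]
Omit the index $k$ and put $V=\sum_{i<m}F^i$. The identities $I=F^m+V(I-F)$ and $I=(I-G)^{-1}(E+I-F)$ give $Q=NQ+Z(I-F)$, where
\[
N=QF^m(I-G)^{-1}QK,\qquad Z=QF^m(I-G)^{-1}+QV.
\]
Choosing first $m$ large and then $\tau$ small, we get $\|N\|\le\frac12$. Also $\|Z\|\le c_m$, because
\[
QF^m(I-G)^{-1}=Q(I-G)^{-1}-QV(I-F)(I-G)^{-1}.
\]
So $Q^{-1}(I-N)^{-1}Z$ is a left inverse of $I-F$. The mirror image gives a right inverse, and \eqref{eq:inv} follows.

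Consequently,
\[
D_k=(I-F_k)^{-1}E_k(I-G_k)^{-1}=[Q^{-1}(I-F_k)]^{-1}K_k[(I-G_k)Q^{-1}]^{-1}
\]
satisfies $\|D_k\|\le c$ and $\|D_{k+1}-D_k\|\le c\tau$.

\emph{Step 2.} Put
\begin{equation}\label{eq:pd}
p_k=P_{n,k+1}-P_{n,k}=P_{n,k+1}(I-F_k),\qquad d_k=U_{k,0}-U_{k+1,0}=(I-G_k)U_{k,0}.
\end{equation}
Then $\|p_k\|\le c/(n-k)$, $\|d_k\|\le c/(k+1)$, and $(P-U)_{n,0}=\sum_{k<n}p_kD_kd_k$. We have $d_{i+1}=G_id_i+w_i$, where $w_i=(G_i-G_{i+1})U_{i+1,0}$ has norm at most $c\tau/(i+1)$. With $h=\lfloor n/4\rfloor$ and $n/2\le k<n$, this gives
\[
d_k=U_{k,h}d_h+\sum_{h\le i<k}U_{k,i+1}w_i.
\]
By \eqref{eq:U1} and \eqref{eq:U2}, for $i\le k$,
\[
\|U_{n-1,i}-U_{k,i}\|\le c\min\Bigl\{1,\frac{n-k}{k-i+1}\Bigr\}\le c\Bigl(\frac{n-k}{k-i+1}\Bigr)^{1/2}.
\]
Since $n\tau\le T$, it follows that
\[
\|D_kd_k-D_{n-1}d_{n-1}\|\le\frac cn\Bigl(\frac{n-k}n\Bigr)^{1/2}.
\]
The sum $\sum_{k\ge n/2}p_k$ telescopes and is bounded. Hence
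\[
\Bigl\|\sum_{k\ge n/2}p_kD_kd_k\Bigr\|\le\frac cn+\frac cn\sum_{k\ge n/2}\frac1{n-k}\Bigl(\frac{n-k}n\Bigr)^{1/2}\le\frac cn.
\]
The sum over $k<n/2$ is estimated by the mirror image, starting from
\[
p_{i-1}=p_iF_i+P_{n,i}(F_i-F_{i-1})
\]
and using \eqref{eq:Psmooth} in place of \eqref{eq:U1} and \eqref{eq:U2}. Lemma \ref{lem:freeze} completes the proof.
\end{proof}

\begin{corollary}\label{cor:lip}
Under Assumptions \ref{ass:par}, \ref{ass:convex} and \ref{ass:lip}, one has $\EE_n=O(1/n)$.
\end{corollary}

\begin{remark}
Adding a constant $a$ to $A(t)$ multiplies both $P_{n,0}$ and $W(t,s)$ by $\ee^{-a(t-s)}$. After such a shift, Corollary \ref{cor:lip} applies to any m-sectorial operators $A$ and $B$ in a Hilbert space such that $A+B$ is m-sectorial and $(A+B)^*=A^*+B^*$. It thus extends the bound $O(1/n)$ of \cite{ITTZ} to non-self-adjoint operators, to $L^p$ spaces and to time-dependent problems. Case (ii) of Assumption \ref{ass:convex} removes the logarithm from the theorem of \cite{CNZ}, as expected in \cite[Section 2.4]{NSZsurvey}.
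\end{remark}

\section{Subordinate perturbations}\label{sec:sub}

We return to an arbitrary Banach space and consider the setting of \cite{IT,NSZbanach,NSZlip,NSZhilbert}. Neither contractivity nor stability is assumed.

\begin{assumption}\label{ass:sub}
Let $\alpha\in[0,1)$, $\gamma\in[0,1]$ and $\beta\in(0,1]$. Suppose that
\begin{enumerate}[a)]
\item $A(t)=A$ is constant and densely defined, and satisfies the resolvent estimate of Assumption \ref{ass:par} a), while the $-B(t)$ generate $C_0$-semigroups bounded by $M$ on $[0,T]$;
\item $\|B(t)A^{-\alpha}\|+\|A^{-1}B(t)\|\le M$, and $B(\cdot)A^{-\alpha}$ is strongly measurable;
\item $\|A^{-\gamma}(B(t)-B(s))A^{-\alpha}\|\le M|t-s|^\beta$.
\end{enumerate}
\end{assumption}

Put $S(\sigma)=\ee^{-\sigma A}$. Here $W$ is the mild solution operator, given by the Dyson--Phillips series $W=\sum_i(-1)^iW_i$, where $W_0(t,s)=S(t-s)$ and
\[
W_{i+1}(t,s)=\int_s^tS(t-r)B(r)W_i(r,s)\dd r=\int_s^tW_i(t,r)B(r)S(r-s)\dd r.
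\]

\begin{theorem}\label{thm:sub}
Let Assumption \ref{ass:sub} hold, and let $\delta>0$.
\begin{enumerate}[\upshape(i)]
\item If $\gamma<1$, then
\[
\|P_{n,0}-W(t,s)\|\le c(t-s)^{\beta+1-\alpha-\gamma}n^{-\beta}+c_\delta n^{-1+\delta}.
\]
In particular, $\EE_n=O(n^{-\beta})$ if $\alpha+\gamma-1\le\beta<1$.
\item If $\gamma=1$ and $\beta\ge\alpha$, then $\EE_n=O(n^{-\beta+\delta})$.
\item If $\gamma<1$, $\beta=1$ and $\|A^{-\gamma}B(t)\|\le M$, then $\EE_n=O(1/n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $0\le\theta<1$. The moment inequality $\|A^{-\theta}y\|\le c\|A^{-1}y\|^\theta\|y\|^{1-\theta}$ and b) give
\[
\|A^{-\theta}B(r)S(\rho)A^\theta\|\le c\rho^{-\theta-\alpha(1-\theta)},
\]
which is integrable at $\rho=0$. Also $\|A^\theta S(\rho)B(r)A^{-\alpha}\|\le c\rho^{-\theta}$. Estimating the series term by term, we obtain
\begin{equation}\label{eq:dyson}
\|A^\theta W(t,s)\|+\|W(t,s)A^\theta\|\le c_\theta(t-s)^{-\theta}.
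\end{equation}
The same holds for the evolution family $U(\cdot,\cdot)$ belonging to the step function $\hat B=B_k$ on $[t_k,t_{k+1})$, and $U(t_k,t_j)=U_{k,j}$. Duhamel's formula gives
\begin{equation}\label{eq:subfreeze}
\|U_{n,0}-W(t,s)\|\le\int_s^t\|W(t,r)(B(r)-\hat B(r))U(r,s)\|\dd r\le c\tau^\beta(t-s)^{1-\alpha-\gamma}.
\end{equation}

Write $S=S(\tau)$ and $Q=\tau A(I+\tau A)^{-1}$. We have $\|(\ee^{-\tau B_j}-I)A^{-\alpha}\|\le c\tau$ and
\begin{equation}\label{eq:discduh}
P_{k,0}=S^k+\sum_{j<k}S^{k-1-j}(\ee^{-\tau B_j}-I)SP_{j,0}.
\end{equation}
Thus $b_k=\|A^\alpha SP_{k,0}\|$ satisfies
\[
b_k\le c((k+1)\tau)^{-\alpha}+c\tau\sum_{j<k}((k-j)\tau)^{-\alpha}b_j.
\]
The discrete Gronwall lemma for weakly singular kernels gives $b_k\le c((k+1)\tau)^{-\alpha}$. Since $\|QS^l\|\le c(l+1)^{-\theta}$, formula \eqref{eq:discduh} then yields $\|QP_{k,0}\|\le c_\theta(k+1)^{-\theta}$. Since $\|QA^{-\theta}\|\le c\tau^\theta$, estimate \eqref{eq:dyson} yields $\|U_{n,k+1}Q\|\le c_\theta(n-k)^{-\theta}$. By Lemma \ref{lem:cons} with $\Lambda=A$ and by \eqref{eq:tele},
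\[
\|(P-U)_{n,0}\|\le c_\theta\sum_{k<n}(n-k)^{-\theta}(k+1)^{-\theta}\le c_\theta n^{1-2\theta}.
\]
Together with \eqref{eq:subfreeze}, this proves (i).

(ii) By the moment inequality, c) also holds with $(\theta,\beta\theta)$ in place of $(\gamma,\beta)$, for every $\theta\in(0,1)$. Since $\beta\theta+1-\alpha-\theta\ge\beta-\alpha\ge0$, we may apply (i) with $\theta$ close to $1$.

(iii) Increasing one of the exponents, we may assume $\gamma=\alpha$. After adding a large constant to $A$, the operators $B(t)(\lambda+A)^{-1}$ and $(\lambda+A)^{-1}B(t)$ have norm at most $\frac12$ on $\Sigma_\vartheta\cup\{0\}$. The Neumann series shows that Assumption \ref{ass:par} a) and b) hold, and that
\[
\|A^\alpha(\lambda+C(t))^{-1}\|+\|(\lambda+C(t))^{-1}A^\alpha\|\le c(1+|\lambda|)^{\alpha-1}.
\]
Hence Assumption \ref{ass:par} c) holds with $\mu=\alpha$ and $\beta=1$. The two definitions of $W$ agree, both being the limit of $U_{n,0}$. By (i), $\EE_n\to0$. So all estimates of Section \ref{sec:product} are available, and $Q_k$ may be replaced by $Q$.

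In particular, the operators \eqref{eq:pd} satisfy $\|p_k\|\le c/(n-k)$ and $\|d_k\|\le c/(k+1)$. For $k<n$ we have
\[
P_{n,k}\tau A=(P_{n,k+1}Q)(Q^{-1}\ee^{-\tau B_k}Q)(Q^{-1}S\tau A),
\]
and the last two factors are uniformly bounded. By \eqref{eq:Psmooth} and interpolation, and by \eqref{eq:dyson}, we get for $0<k<n$ and $0\le\theta<1$
\begin{equation}\label{eq:frac}
\|P_{n,k}A^\theta\|\le c((n-k)\tau)^{-\theta},\qquad\|A^\theta U_{k,0}\|\le c(k\tau)^{-\theta}.
\end{equation}

We now isolate the leading part of the local error. Let $\theta=(1+\alpha)/2$, and omit the index $k$. Duhamel's formula gives
\[
E=\int_0^\tau\bigl[\ee^{-(\tau-\sigma)C}BS(\sigma)-\ee^{-\sigma B}BS\bigr]\dd\sigma.
\]
The integrand equals $(S(\tau-\sigma)-I)B+B(S(\sigma)-S)+L(\sigma)$, where
\begin{align*}
L(\sigma)={}&\bigl(\ee^{-(\tau-\sigma)C}-S(\tau-\sigma)\bigr)BS(\sigma)+(I-\ee^{-\sigma B})BS\\
&+(S(\tau-\sigma)-I)B(S(\sigma)-I).
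\end{align*}
The operators $\ee^{-\rho C}-S(\rho)$ and $I-\ee^{-\rho B}$ have norm $O(\rho)$ after multiplication by $A^{-\alpha}$ on either side. Multiplied by $A^{-\theta}$ on both sides, the last term of $L(\sigma)$ has norm at most $c\tau^\theta\tau^{\theta-\alpha}=c\tau$. Hence $\|A^{-\theta}L(\sigma)A^{-\theta}\|\le c\tau$. With $\chi=\chi(\tau A)$,
\[
\int_0^\tau(S(\sigma)-I)\dd\sigma=-\tau(I-S)\chi,\qquad\int_0^\tau(S(\sigma)-S)\dd\sigma=\tau(I-\chi)(I-S).
\]
Since $\|A^{-\alpha}(F-S)\|+\|(G-S)A^{-\alpha}\|\le c\tau$, we arrive at
\[
E_k=-\tau(I-F_k)\chi B_k+\tau B_k(I-\chi)(I-G_k)+L_k,\qquad\|A^{-\theta}L_kA^{-\theta}\|\le c\tau^2.
\]

In the sum $\sum_kP_{n,k+1}E_kU_{k,0}$, the terms $k=0$ and $k=n-1$ are $O(1/n)$ by \eqref{eq:K}, \eqref{eq:U2} and \eqref{eq:Psmooth}. From now on let $1\le k\le n-2$. By \eqref{eq:frac}, the $L_k$ contribute at most $c\tau(n\tau)^{1-2\theta}\le c/n$. What remains is
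\[
-\tau\sum_kp_k\xi_k+\tau\sum_k\zeta_kd_k,\qquad\xi_k=\chi B_kU_{k,0},\qquad\zeta_k=P_{n,k+1}B_k(I-\chi).
\]
We have $\|\xi_k\|\le c(k\tau)^{-\alpha}$. So the terms with $k<n/2$ in the first sum contribute at most $c\tau(n\tau)^{-\alpha}\le c/n$. For $k\ge n/2$, the Lipschitz condition gives
\[
\|A^{-\alpha}(\xi_k-\xi_{k-1})\|\le c\tau(n\tau)^{-\alpha}+c\|d_{k-1}\|\le c/n.
\]
Since $p_k=P_{n,k+1}-P_{n,k}$, summation by parts and \eqref{eq:frac} bound the contribution of these terms by
\[
c\tau(n\tau)^{-\alpha}+\frac{c\tau}n\sum_k((n-k)\tau)^{-\alpha}\le\frac cn.
\]
The second sum is the mirror image of the first: here $\|\zeta_k\|\le c((n-k)\tau)^{-\alpha}$, and $\|(\zeta_k-\zeta_{k-1})A^{-\alpha}\|\le c/n$ for $k\le n/2$. Together with \eqref{eq:subfreeze}, this proves (iii).
\end{proof}

\begin{remark}
For self-adjoint operators the additional hypothesis in (iii) is automatic when $\gamma=\alpha$, and the opposite order of the two exponentials is obtained by taking adjoints and reversing time. Thus (iii) removes the logarithm from the theorem of \cite{IT}, and (i) extends the theorem of \cite{NSZhilbert} to Banach spaces.

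Parts (ii) and (i) replace the rates $n^{\alpha-\beta}$ of \cite{NSZbanach} and $n^{\alpha-1}$ of \cite{NSZlip} by $n^{-\beta+\delta}$ and $n^{-1+\delta}$. (We state the hypotheses and conclusions for all times rather than almost all.) In the autonomous setting of \cite{CZ} we get $O(n^{-1+\delta})$, and $O(1/n)$ for bounded $B$.
\end{remark}

\section{Generalizations and remarks}

\subsection*{Other splitting methods}
Theorems \ref{thm:main} and \ref{thm:lip}, and case (i) of Theorem \ref{thm:convex}, also hold for the Strang and the weighted splitting,
\begin{gather*}
F_k=\ee^{-\tau A_k/2}\ee^{-\tau B_k}\ee^{-\tau A_k/2},\\
F_k=\Theta\ee^{-\tau B_k}\ee^{-\tau A_k}+(1-\Theta)\ee^{-\tau A_k}\ee^{-\tau B_k},\qquad0<\Theta<1.
\end{gather*}
The form of $F_k$ entered only through Lemma \ref{lem:cons} and \eqref{eq:energy}. The proof of the lemma applies to any such product, because every term containing two or more factors $N_H$ is bounded after multiplication by $Q^{-1}$ on both sides. For \eqref{eq:energy}, apply \eqref{eq:drop} to each factor. In the weighted case, note that the loss of norm in one step is at least $\Theta$ times the loss for the first product.

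\subsection*{Sharpness}
In the following examples $T=1$ and $\kappa=0$.

\begin{example}\label{ex:scalar}
The exponent $\beta$ is optimal already for $X=\mathbb C$ and $A=1$, as observed in \cite{NSZhilbert}. For $\beta=1$ take $B(t)=t$. For $\beta<1$ take the $\beta$-H\"older function $B(t)=\sum_{j\ge0}2^{-j\beta}\sin^2(2^j\pi t)$. For $n=2^N$ its Riemann sum on $[0,1]$ differs from the integral by $\frac12\sum_{j\ge N}2^{-j\beta}$. Hence $\EE_n\ge cn^{-\beta}$ for these $n$.
\end{example}

\begin{example}\label{ex:fail}
Assumption \ref{ass:par} alone does not imply norm convergence, even for analytic contraction semigroups. Let $X$ be the $\ell^1$-sum of copies of $(\mathbb C^2,\|\cdot\|_1)$, and let
\[
A=\bigoplus_{j\ge1}ja,\quad B=\bigoplus_{j\ge1}jb,\qquad a=\begin{pmatrix}1&0\\-1&0\end{pmatrix},\quad b=\begin{pmatrix}0&1\\0&1\end{pmatrix}.
\]
The matrices $a$ and $b$ are idempotent, and $\ee^{-\sigma a}$, $\ee^{-\sigma b}$ are contractions for $\sigma\ge0$. The matrix $a+b$ has eigenvalues $1\pm\mathrm i$, so Assumption \ref{ass:par} holds. As $j\to\infty$, the $j$-th block of $W(1,0)$ tends to $0$. The $j$-th block of $P_{n,0}$ tends to the $n$-th power of
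\[
(I-b)(I-a)=\begin{pmatrix}-1&-1\\0&0\end{pmatrix}.
\]
Thus $\EE_n\ge1$ for all $n$.
\end{example}

\begin{example}\label{ex:log}
The logarithms in Theorems \ref{thm:main} and \ref{thm:convex} are sharp. Let $X=\ell^p(\NN_0)$ with $1\le p\le2$, and let $Ce_0=0$, $Ce_j=2^je_j$ for $j\ge1$. Put
\[
B(t)x=x_0e_j\quad\text{if }2^{-j}<1-t\le2^{1-j},\qquad B(1)=0,\qquad A(t)=C-B(t).
\]
After adding $2$ to both $A(t)$ and $B(t)$, which only multiplies the error by $\ee^{-4(t-s)}$, Assumption \ref{ass:par} holds with $\beta=1$, and both semigroups are contractive on $\Sigma_{\pi/3}$.

For the unshifted operators, $E_ke_i=0$ for $i\ge1$. If $B_ke_0=e_j$, then
\[
E_ke_0=-\int_0^\tau(1-\ee^{-\sigma2^j})\dd\sigma\;e_j,
\]
and the integral is comparable to $\tau\min\{1,\tau2^j\}$. Hence
\[
P_{n,0}-W(t,s)=\sum_{k<n}\ee^{-(n-k-1)\tau C}E_k.
\]
The $k$-th term has norm at most $c\tau/(n-k)$, so $\EE_n\to0$. Now let $[s,t]=[0,1]$ and $n=2^N$. Each $j\le N$ occurs for $n2^{-j}$ indices $k$, and each of them contributes at least $c\tau^22^j$ to the $j$-th coordinate, with the same sign. Therefore
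\[
\EE_n\ge cn^{-1}\log^{1/p}n.
\]
For $p=1$ this matches Theorem \ref{thm:main}. For $1<p\le2$ it matches \eqref{eq:sqrtlog} with $q=p'$.
\end{example}

\begin{example}\label{ex:polylog}
For every $L>0$ there is an autonomous pair of generators of contraction semigroups satisfying Assumption \ref{ass:sub}, with $\alpha=\gamma=\frac12$ and $\beta=1$, such that
\[
\EE_n\ge cn^{-1}\log^Ln\qquad\text{for infinitely many }n.
\]
Let $X=\ell^1(\NN_0)$, $\lambda_j=2^{2^j}$ and $b=2^{L+1}$. Put
\[
Ae_j=\lambda_je_j,\qquad Be_0=0,\qquad Be_j=b\lambda_{j-1}(e_j-e_{j-1})\quad(j\ge1).
\]
Then $-B$ generates the contraction semigroup of a pure death chain, with the finite sequences as a core. The operators $BA^{-1/2}$ and $A^{-1}B$ have norm at most $2b$.

The semigroup $\ee^{-\sigma C}$ describes the chain which, at the state $j$, is killed at rate $\lambda_j$ and jumps to $j-1$ at rate $b\lambda_{j-1}$. Starting from $J$, it reaches $0$ with probability
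\[
\prod_{j=1}^J\frac{b\lambda_{j-1}}{\lambda_j+b\lambda_{j-1}}\ge c\,\frac{b^J}{\lambda_J},
\]
where $c>0$ depends only on $b$. Given this event, the mean travel time is at most $\sum_{j\ge1}\lambda_j^{-1}<\frac12$. So the chain arrives before time $1$ with conditional probability at least $\frac12$, and then survives until time $1$ with probability at least $\ee^{-2}$. Thus $\|W(1,0)e_J\|\ge cb^J/\lambda_J$.

For $n=2^{-J}\lambda_J$, the first factor of the splitting already gives
\[
\|P_{n,0}e_J\|\le\ee^{-2^J}\le1/\lambda_J.
\]
Since $b^J/\lambda_J=2^{JL}/n$ and $2^J\ge\log_2n$, the claim follows.
\end{example}

Examples \ref{ex:scalar} and \ref{ex:polylog} answer the question of \cite[Section 3.4]{NSZsurvey} in the negative. They also show that the exponents in Theorem \ref{thm:sub} are optimal, and that the additional hypothesis in its part (iii) cannot be dropped. We do not know whether Assumption \ref{ass:convex} a) can be weakened to uniform convexity of $X$ and $X^*$ without a power bound.

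\section{Some non-autonomous parabolic equations}

\subsection*{The heat equation with a potential}
Consider
\[
\partial_tu=\Delta u-V(t,x)u\qquad\text{on }\RR^d,
\]
split into the Laplacian and the multiplication by $V(t,\cdot)$.

\begin{corollary}
Let $0<\beta\le1$. Then $\EE_n=O(n^{-\beta})$ in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $X=L^p(\RR^d)$ with $1\le p<\infty$, and $V\in C^{0,\beta}([0,T];L^\infty(\RR^d))$.
\item $X=L^2(\RR^d)$, $V\ge1$ is $C^1$ in $x$, $|\nabla_xV|^2\le V^3$, and
\[
|V(t,x)-V(s,x)|\le M|t-s|^\beta V(s,x).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is Theorem \ref{thm:sub} with $A=I-\Delta$ and $\alpha=\gamma=0$. In case (ii), integration by parts gives, for $u\in C_c^\infty(\RR^d)$,
\begin{align*}
\|(-\Delta+V)u\|^2&=\|\Delta u\|^2+\|Vu\|^2+2\int V|\nabla u|^2+2\operatorname{Re}\int\bar u\,\nabla V\cdot\nabla u\\
&\ge\|\Delta u\|^2+\tfrac12\|Vu\|^2.
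\end{align*}
As $-\Delta+V$ is essentially self-adjoint on $C_c^\infty(\RR^d)$, the operator $C(t)$ is self-adjoint on $H^2\cap D(V(0,\cdot))$, and Assumption \ref{ass:par} a) and b) hold. The H\"older condition on $V$ gives \eqref{eq:tanabe}, and also
\[
|\ee^{-\sigma V(t,x)}-\ee^{-\sigma V(s,x)}|\le M|t-s|^\beta.
\]
Apply Theorem \ref{thm:convex} if $\beta<1$, and Corollary \ref{cor:lip} if $\beta=1$.
\end{proof}

For $\beta=1$, case (i) gives the first order convergence of \cite[Corollary 5.3]{BCFN} with no spatial regularity of the potential or of the initial value. Case (ii) covers, after adding a constant, the moving harmonic traps $V=\omega(t)^2|x-\xi(t)|^2$ with $\omega>0$ and $\xi$ of class $C^{0,\beta}$. These potentials are not relatively bounded with respect to $\Delta$.

\subsection*{Dimension splitting}
On $X=L^p(\mathbb T^2)$, $1<p<\infty$, let
\[
A(t)=I-\partial_x\,a(t,x,y)\,\partial_x,\qquad B(t)=-\partial_y\,b(t,x,y)\,\partial_y,
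\]
with strictly positive coefficients $a,b\in C^{0,\beta}([0,T];C^1(\mathbb T^2))$. Both semigroups are symmetric and sub-Markovian, so case (i) of Assumption \ref{ass:convex} holds. Elliptic regularity in $L^p$ and $L^{p'}$ gives $D(C(t))=W^{2,p}(\mathbb T^2)$, Assumption \ref{ass:par} a) and b), and \eqref{eq:tanabe}. The domains of $A(t)$ and $B(t)$ are constant as well, and Assumption \ref{ass:lip} holds if $\beta=1$. Hence $\EE_n=O(n^{-\beta})$ for every $\beta\in(0,1]$. Here both operators depend on time, and neither is relatively bounded with respect to the other.

\end{document}
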